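\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\mm}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\mq}{\mathfrak q}
\newcommand{\mb}{\mathfrak b}
\DeclareMathOperator{\hh}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\title{A Short Proof of the Bhatwadekar--Keshari Theorem\\ on a Question of Nori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
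\setcounter{section}{-1}

\section{Introduction}

Let $A$ be a commutative Noetherian ring and let $I$ be an ideal of
$A[T]$. Generators of $I$ give generators of $I/I^2$, and it is an old
problem to decide when one can go back. In his work on Forster's
conjecture, Mohan Kumar \cite{MK} studied this problem for ideals
containing a monic polynomial. Mandal \cite{M1} then showed that, for
such an ideal, any $n\geq \dim (A[T]/I)+2$ generators of $I/I^2$ come
from $n$ generators of $I$. For other ideals there can be an
obstruction already at $T=0$. Nori proposed to make a solution at $T=0$
part of the data (see \cite{M2} and its appendix).

\begin{question}
Suppose that $A$ is regular and that $P$ is a projective $A$-module
whose rank is large compared with $\dim (A[T]/I)$. Does every
surjection $P[T]\surj I/(I^2T)$ come from a surjection $P[T]\surj I$?
\end{question}

The purpose of this paper is to give a short proof of the following
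answer, which is due to Bhatwadekar and Keshari (\cite{BK}, Theorem
4.13) and is the main theorem of the thesis \cite{K}.

\begin{theorem}\label{intro}
Let $A$ be a $d$-dimensional regular domain, essentially of finite type
over an infinite perfect field. Suppose that $I\subset A[T]$ is an
ideal of height $n$, that $P$ is a projective $A$-module of rank $n$,
and that $2n\geq d+3$. Then every surjection $P[T]\surj I/(I^2T)$ lifts
to a surjection $P[T]\surj I$.
\end{theorem}

Three cases had been treated earlier: ideals containing a monic
polynomial by Mandal \cite{M2}, local rings by Mandal and Varma
\cite{MV}, and curves by Bhatwadekar and Raja Sridharan \cite{BS}.

The proof in \cite{BK,K} quotes \cite{M2} and \cite{MV}, and its main
task is to pass from local rings to $A$. For this, $I$ is replaced
twice by a residual ideal. To return to $I$ one needs several
subtraction principles, a monic inversion theorem and Krusemeyer's
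completion of unimodular rows. The later work known to us either quotes
the theorem \cite{DK,BD,J} or adapts this argument (\cite{KT}, Theorem
8.2).

We use none of these devices. Put $J=I\cap A$. The new point is to
compare maps modulo $JI$ instead of modulo $I^2$. Two surjections onto
$I$ which agree modulo $JI$ differ by an endomorphism $\tau(T)$ which
is the identity modulo $J$, and this property survives when $\tau(T)$
is replaced by the constant $\tau(0)$. As a result, the value of a
surjective lift at $T=0$ can be prescribed (\ref{initial}). Quillen's
method of clearing denominators then gives a local-global principle
(\ref{LG}) \emph{with no hypothesis on rank, height or dimension}. The
inequality $2n\geq d+3$ is needed only for general position.

We also prove the local case, so the theorems of Mandal and of Mandal
and Varma are not assumed. Beyond basic commutative algebra we quote
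three standard results: the Eisenbud--Evans theorem, Lindel's theorem
and Gabber's presentation lemma. The first two also underlie the
original proof.

The paper is arranged as follows. Section 1 fixes notation and states
the three quoted results. Section 2 contains the local-global
principle. In Section 3 we treat local rings and deduce Theorem
\ref{intro}. Section 4 records a more general statement given by the
same proof.

\section{Preliminaries}

Rings are commutative and Noetherian. Projective modules are finitely
generated and of constant rank. Throughout, $k$ is a field, and a
\emph{regular $k$-domain} means a regular domain essentially of finite
type over $k$. Polynomial rings over a regular $k$-domain, and their
nonzero localizations, are again regular $k$-domains.

\begin{notation}
Let $P$ be a projective $R$-module and let $f,g\in P^*$. We write $(f)$
for the ideal $f(P)$. For an ideal $L$, the congruence $f\equiv g
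\bmod L$ means that $(f-g)\subset L$, or equivalently that $f-g\in
LP^*$. A map keeps its name after extension of scalars. We write $P[T]$
for $P\otimes_R R[T]$. For an ideal $I$ of $R[T]$ and a linear map $f$
on $P[T]$, the results of putting $T=0$ are denoted by $I(0)$ and
$f(0)$.
\end{notation}

The first result is the general position theorem of Eisenbud and Evans
\cite{EE} (see \cite{P}, p.~1420).

\begin{theorem}\label{EE}
Let $P$ be a projective $R$-module of rank $r$, let $f\in P^*$ and let
$e\in R$. There is $g\in P^*$ such that every prime ideal which
contains $(f+eg)$ and does not contain $e$ has height at least $r$.
\end{theorem}

The second is Lindel's theorem \cite{L}.

\begin{theorem}\label{lindel}
If $A$ is a regular $k$-domain, then every projective $A[T]$-module $M$
is isomorphic to $(M/TM)[T]$.
\end{theorem}

The third is Gabber's presentation lemma (\cite{G}, Lemma 3.1;
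\cite{CHK}, Theorem 3.1.1).

\begin{theorem}\label{gabber}
Let $C$ be a smooth affine domain of dimension $e$ over an infinite
field $k$, let $Y$ be a proper closed subset of $\Spec C$ and let
$\p\in Y$. There are an open neighbourhood $U$ of $\p$, an open set
$V\subset \mathbb A^{e-1}_k$ and an \'etale morphism $\varphi:U\to
V\times \mathbb A^1_k$ with the following properties: $\varphi$ maps
$Y\cap U$ isomorphically onto a closed subscheme $Y'$ which is finite
over $V$, and $\varphi^{-1}(Y')=Y\cap U$.
\end{theorem}

\begin{remark}\label{ringform}
We translate this into rings, for $Y=V(J)$. Let $B$ be the local ring
of $V$ at the image of $\p$. The scheme $(Y\cap U)\times_V\Spec B$ is
semilocal, so it lies in a principal open set $D(c)\subset U$. Write
$D(c)\times_V\Spec B=\Spec C'$. Then $C'$ is a localization of $C$
contained in $C_\p$, and $\varphi$ gives an \'etale map $B[X]\to C'$.
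If $J_0\subset B[X]$ is the inverse image of $JC'$, then
$$J_0C'=JC',\qquad B[X]/J_0\simeq C'/JC',\qquad J_0 \text{ contains a
monic polynomial.}$$
Here $J$ need not be radical, because an \'etale map which is an
isomorphism over a closed subscheme is an isomorphism over all its
infinitesimal thickenings.
\end{remark}

\section{Local-Global Principle}

In this section, $A$ is a regular $k$-domain, $P$ is a projective
$A$-module, $J$ is an ideal of $A$, and $I$ is an ideal of $A[T]$
containing $J$. We are given a linear map
$$f:P[T]\to I\quad\text{such that}\quad f(0):P\to I(0)\ \text{ is
surjective.}$$

\begin{definition}
A \emph{correction} of $f$ is a surjection $F:P[T]\surj I$ with
$F\equiv f \bmod JIT$.
\end{definition}

We start with a patching lemma. It is a form of (\cite{BS}, Lemma 3.5),
and the factorization of $\sigma$ in its proof is Quillen's \cite{Q}.

\begin{lemma}\label{patch}
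If $f$ becomes surjective after inverting an element of $1+J$, then $f$
has a correction.
\end{lemma}

\begin{proof}
Let the element be $b=1+c$, with $c\in J$. If $c=0$, take $F=f$. If
$b=0$, then $J=A$ and we take $F=f(0)$. So assume that $bc\neq 0$.

Since $c\in J\subset I$, the map $f(0)$ sends $P_c[T]$ onto
$I_c=A_c[T]$. Thus $f$ and $f(0)$ are both split surjections
$P_{bc}[T]\surj A_{bc}[T]$. By (\ref{lindel}), their kernels are
isomorphic. Hence $f=f(0)\sigma$ for an automorphism $\sigma=\sigma(T)$
of $P_{bc}[T]$. As $f(0)\sigma(0)=f(0)$, we may replace $\sigma$ by
$\sigma(0)^{-1}\sigma$ and assume that $\sigma(0)=1$.

In $\End(P_{bc})[Y,Z,T]$, the polynomials
$$\sigma(YT)^{\pm1}-1\qquad\text{and}\qquad
\bigl(\sigma((Y+Z)T)\,\sigma(YT)^{-1}\bigr)^{\pm1}-1$$
are divisible by $YT$ and by $ZT$ respectively. Choose $N$ so that
$(bc)^{N-1}$ clears all their denominators, and write $1=y+z$ with
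$y\in c^NA$ and $z\in b^NA$. Then $\beta=\sigma(yT)$ is an automorphism
of $P_b[T]$ which is the identity modulo $cT$, and
$\alpha=\sigma(T)\sigma(yT)^{-1}$ is an automorphism of $P_c[T]$ which
is the identity modulo $T$.

Since $\sigma=\alpha\beta$, the surjections $f\beta^{-1}:P_b[T]\surj
I_b$ and $f(0)\alpha:P_c[T]\surj I_c$ agree over $A_{bc}$. They glue to
a surjection $F:P[T]\surj I$. The values of $F-f$ lie in $cTI_b$ over
$A_b$, and in $TA_c[T]=(JIT)_c$ over $A_c$. Therefore they lie in
$JIT$.
\end{proof}

\begin{corollary}\label{monic}
If $(f)+JI=I$ and $(f)$ contains a monic polynomial, then $f$ has a
correction.
\end{corollary}

\begin{proof}
The $A$-module $M=I/(f)$ is finitely generated and $M=JM$. So $M$ is
killed by an element of $1+J$, and (\ref{patch}) applies.
\end{proof}

The next lemma is the key to our proof.

\begin{lemma}\label{initial}
If there is a surjection $G:P[T]\surj I$ with $G\equiv f \bmod JI$,
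then $f$ has a correction.
\end{lemma}

\begin{proof}
As $G$ maps $JP[T]$ onto $JI$ and $P[T]$ is projective, $f-G=G\eta$ for
some $\eta:P[T]\to JP[T]$. Put $\tau=1+\eta$, so that $f=G\tau$, and
put $g=G\tau(0)$. The endomorphism $\tau-\tau(0)$ is zero modulo $JT$.
Hence $g\equiv f \bmod JIT$, and in particular $g(0)=f(0)$. Moreover,
$g$ becomes surjective after inverting $\det\tau(0)\in 1+J$. By
(\ref{patch}), $g$ has a correction, which is also a correction of $f$.
\end{proof}

Now we show that it suffices to find $G$ locally.

\begin{theorem}[Local-Global Principle]\label{LG}
Suppose that, for every maximal ideal $\mm$ of $A$, there is a
surjection $P_\mm[T]\surj I_\mm$ congruent to $f$ modulo $(JI)_\mm$.
Then $f$ has a correction.
\end{theorem}

\begin{proof}
The hypothesis implies that $(f)+JI=I$. For an element $u$ of an
$A$-algebra $B$, let $I(u)$ be the ideal of $B$ generated by the image
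of $I$ under $T\mapsto u$, and let $f(u):P\otimes B\to I(u)$ be the
induced map. By a \emph{solution at $u$} we mean a surjection
$$F:P\otimes B\surj I(u)\quad\text{with}\quad F\equiv f(u) \bmod JI(u).$$
A homomorphism of $A$-algebras carries a solution at $u$ to a solution
at the image of $u$. By (\ref{initial}), it is enough to find a
solution at $T\in A[T]$.

Clearing denominators in the hypothesis, we get nonzero elements
$a_1,\ldots,a_r$ which generate the unit ideal of $A$, and for each $i$
a solution at $T\in A_{a_i}[T]$.

\medskip
\noindent{\bf Claim:} \emph{Let $B$ be a polynomial ring over $A$ and
let $a$ be one of the $a_i$. If there is a solution $F$ at $u\in B$,
then there is a solution at $u+a^NS\in B[S]$ for some $N\geq 1$.}
\medskip

Grant the claim. Start with the solution $f(0)$ at $0\in A$ and apply
the claim $r$ times, with a new variable each time. This gives a
solution at
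$$a_1^{N_1}S_1+\cdots+a_r^{N_r}S_r\in A[S_1,\ldots,S_r].$$
Choose $c_i\in A$ with $\sum c_ia_i^{N_i}=1$. The substitution
$S_i\mapsto c_iT$ gives a solution at $T$, as required.

\medskip
\noindent{\bf Proof of the claim:} Let $I'=I(u+S)\subset B[S]$. Putting
$S=0$ maps $JI'$ onto $JI(u)$. So we can lift $F-f(u)$ to a map with
values in $JI'$. Adding this lift to $f(u+S)$, we obtain
$$f':P\otimes B[S]\to I',\qquad f'\equiv f(u+S) \bmod JI',\qquad f'(0)=F.$$
The solution at $T\in A_a[T]$ gives a solution at $u+S\in B_a[S]$.
Therefore (\ref{initial}), with base ring $B_a$ and variable $S$,
provides a correction of $f'$ over $B_a[S]$. Write it as
$f'+a^{-m}S\delta$, where $m\geq 0$ and $\delta:P\otimes B[S]\to JI'$.
Put $N=m+1$ and $v=u+a^NS$. The substitution $S\mapsto a^NS$ turns this
correction into
$$H=f'(a^NS)+aS\,\delta(a^NS),$$
which is defined over $B[S]$. By construction, $H$ has values in
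$I(v)$, and
$$H\equiv f(v) \bmod JI(v),\qquad H\equiv F \bmod aB[S].$$

It remains to check that $H$ is onto $I(v)$ at each prime $\p$ of
$B[S]$. If $a\notin\p$, this holds because $H$ comes from a surjection
over $B_a[S]$. If $J\subset\p$, it follows from $(H)+JI(v)=I(v)$ by
Nakayama's lemma. If $a\in\p$ and $J\not\subset\p$, then
$(F)\not\subset\p$, since $(F)\supset J$. Hence $(H)\not\subset\p$, and
$H$ is onto at $\p$ in this case too.
\end{proof}

\section{Main Theorem}

Dimension enters only through the following form of the usual moving
lemma (compare \cite{BS}, Lemma 3.6, and \cite{DK}, Lemma 3.1).

\begin{lemma}[Moving Lemma]\label{move}
Let $P$ be a projective $R$-module of rank $r$ and let $f\in P^*$. Let
$I,K,L$ be ideals of $R$ with $L\subset I^2$ and $(f)+L=I$. Assume that
every chain of primes in $V(K)\setminus V(L)$ has length less than $r$.
Then there is $f'\equiv f \bmod L$ with $(f')+KL=I$.
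\end{lemma}

\begin{proof}
The ideal $I/(f)$ of $R/(f)$ equals its square, so it is principal. It
is also the image of $L$. Hence $I=(f)+Re$ for some $e\in L$. The ring
$(R/K)_e$ has dimension less than $r$. By (\ref{EE}), applied over
$R/K$, there is $f'=f+eg$ such that every prime containing $(f')+K$
contains $e$. Such a prime contains $(f')+Re=I$.

We check the equality $(f')+KL=I$ at a prime $\p$. If $K\not\subset\p$,
it follows from $(f')+L=I$. If $(f')\not\subset\p$, it is clear.
Otherwise $I\subset\p$, and it follows from $(f')+I^2=I$ by Nakayama's
lemma.
\end{proof}

Next we prove a version modulo $JI$ of the local theorem of Mandal and
Varma \cite{MV}. As in their work, the plan is to descend to a
polynomial ring in the manner of Lindel \cite{L}. There we make one
generator monic, following Mohan Kumar \cite{MK} and Mandal \cite{M1}.
The idea of saving a dimension by treating the closed fibre separately
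is Plumstead's \cite{P}.

\begin{proposition}\label{local}
Let $k$ be infinite and perfect, let $A$ be a local regular $k$-domain
and let $n\geq 3$. Let $J\subset A$ be an ideal with $\dim (A/J)\leq
n-2$, and let $I\subset A[T]$ be an ideal containing $J$. If
$f:A[T]^n\to I$ satisfies $(f)+JI=I$, then there is a surjection
$A[T]^n\surj I$ congruent to $f$ modulo $JI$.
\end{proposition}

\begin{proof}
If $J=0$, take $f$ itself. If $J=A$, take any unimodular row. So assume
that $0\neq J\neq A$.

\medskip
\noindent{\bf Step 1: Descent to a polynomial ring.} Since $k$ is
perfect, $A=C_\p$ for a smooth affine domain $C$ over $k$. Put
$J_C=J\cap C$ and $I_C=I\cap C[T]$. After inverting an element of
$C\setminus\p$, we may assume that $f$ is defined over $C[T]$ and that
$(f)+J_CI_C=I_C$. Apply (\ref{ringform}) to $J_C$ and $\p$. We get a
local regular $k$-domain $(B,\mm)$, an \'etale map $B[X]\to C'\subset
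A$, and an ideal $J_0\subset B[X]$ containing a monic polynomial $h$.
As $k$ is infinite, we may translate $X$ by an element of $k$ and
assume that $h(0)$ is a unit of $B$.

Let $\mb=J_0\cap B$. The maximal ideal of $A$ contracts to a prime of
$B[X]$ which contains $\mm$ and $h$, and so has height $\dim B+1$.
\'Etale maps preserve heights of primes. Hence $\dim B[X]=\dim A$ and
$\hh J_0\geq \hh J_C=\hh J$. Since $B[X]/J_0$ is a finite extension of
$B/\mb$, we get
\begin{equation}\label{dim}
\dim (B/\mb)=\dim (B[X]/J_0)\leq \dim A-\hh J=\dim (A/J)\leq n-2.
\end{equation}

Let $R=B[X,T]$ and $I'=I_CC'[T]$. Let $I_0\subset R$ be the inverse
image of $I'$ and put $L=J_0I_0\subset I_0^2$. The isomorphism
$B[X]/J_0\simeq C'/J_0C'$ shows that $I_0C'[T]=I'$, and that $I_0/L$ is
unchanged on tensoring with $C'$ over $B[X]$. By flatness, $I_0/L\simeq
I'/J_CI'$. So $f$ corresponds to a row $g=(g_1,\ldots,g_n)$ over $R$
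with $(g)+L=I_0$. It suffices to find a surjection $R^n\surj I_0$
congruent to $g$ modulo $L$, and then to extend scalars to $A[T]$. In
particular, we are free to change $g$ modulo $L$.

\medskip
\noindent{\bf Step 2: Lifting over $R$.} Note that $h^2\in L$. Add
$h^2(c+X^N)$ to $g_1$, where $c=(1-g_1|_{X=0})/h(0)^2\in B[T]$ and $N$
is large. Then $g_1$ is monic in $X$ and $g_1|_{X=0}=1$. The ring $\ol
R=R/(g_1)$ is finite over $B[T]$. We apply (\ref{move}) twice over $\ol
R$ to the row $(g_2,\ldots,g_n)$, which has length $n-1$, and lift the
changes to $R$.

First take $K=\mm\ol R$. Since $\dim (\ol R/K)\leq 1<n-1$, we can
arrange that $(g)+\mm L=I_0$.

Next take $K=\mb\ol R$, with $\mm L$ in place of $L$. Consider a chain
of primes of $\ol R$ which contain $\mb$ and do not contain $\mm$. By
contraction it gives a chain of the same length in $(B/\mb)_\mq[T]$,
for some non-maximal prime $\mq$ of $B/\mb$. By (\ref{dim}), its length
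is at most $\hh\mq+1\leq n-2$. So we can arrange that $(g)+\mb\mm
L=I_0$, and hence that $(g)+\mb I_0=I_0$.

Now $(g)$ contains a polynomial monic in $X$, and $g|_{X=0}$ is
unimodular. Apply (\ref{monic}) with base ring $B[T]$, ideal $\mb B[T]$
and variable $X$. We get a surjection $R^n\surj I_0$ which is congruent
to $g$ modulo $\mb I_0X\subset L$.
\end{proof}

We can now prove Theorem \ref{intro}.

\begin{theorem}\label{main}
Let $k$ be infinite and perfect and let $A$ be a regular $k$-domain of
dimension $d$. Suppose that $I\subset A[T]$ is an ideal of height $n$,
that $P$ is a projective $A$-module of rank $n$, and that $2n\geq d+3$.
Then every surjection $\phi:P[T]\surj I/(I^2T)$ lifts to a surjection
$P[T]\surj I$.
\end{theorem}

\begin{proof}
Let $J=I\cap A$. A minimal prime $\p$ of $J$ is the contraction of a
prime $\mq\supset I$, and $n\leq \hh\mq\leq\hh\p+1$. Hence
$$\dim (A/J)\leq d-n+1\leq n-2.$$
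Let $f:P[T]\to I$ be any lift of $\phi$. Then $(f)+I^2T=I$, so $f(0)$
maps $P$ onto $I(0)$. Since $JIT\subset I^2T$, it is enough to show
that some lift $f$ of $\phi$ has a correction.

\medskip
\emph{Case 1: $n\geq 3$.} We have $\dim (A[T]/JA[T])\leq n-1$. By
(\ref{move}), with $K=JA[T]$ and $L=I^2T$, we can choose $f$ with
$(f)+JI=I$. By (\ref{local}), the hypothesis of (\ref{LG}) holds at
every maximal ideal of $A$. Therefore $f$ has a correction.

\medskip
\emph{Case 2: $n\leq 2$.} The inequalities $d+3\leq 2n$ and $n\leq d+1$
force $n=2$ and $d=1$. So $A$ is a Dedekind domain and $P=A\oplus Q$
with $Q$ of rank one. Write $f=(f_1,f_2)$ accordingly. Each minimal
prime of $I$ has height $2$, so it properly contains $\mm A[T]$ for a
maximal ideal $\mm$ of $A$, and thus contains a monic polynomial. Hence
$I$ contains a monic polynomial $h$. Adding $T^Nh^2$ to $f_1$, with $N$
large, we make $f_1$ monic. Then $A[T]/(f_1,J)$ has dimension at most
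$0$. By (\ref{move}), applied to $f_2$ over $A[T]/(f_1)$ with the
images of $JA[T]$ and $I^2T$ as $K$ and $L$, we can arrange that
$(f)+JI=I$. By (\ref{monic}), $f$ has a correction.
\end{proof}

\section{An Auxiliary Result}

In Case 1 above, the hypotheses on $\hh I$ and on $d$ were used only to
bound $\dim (A/J)$. So we have also proved the following.

\begin{theorem}\label{more}
Let $k$ be infinite and perfect, let $A$ be a regular $k$-domain and
let $P$ be a projective $A$-module of rank $n\geq 3$. If $I\subset
A[T]$ is an ideal with $\dim (A/(I\cap A))\leq n-2$, then every
surjection $P[T]\surj I/(I^2T)$ lifts to a surjection $P[T]\surj I$.
\end{theorem}

\begin{remark}
Das and Keshari \cite{DK} extended Theorem \ref{intro} to ideals with
$n\geq \dim A[T]-\hh I+2$, over any infinite field, by combining it
with further subtraction principles. Their inequality implies that
$\dim (A/(I\cap A))\leq n-2$. Thus, for $k$ perfect and $n\geq 3$,
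their extension is contained in (\ref{more}).
\end{remark}

\end{document}
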